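\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Normal completions and the Bhatia--Choi problem]
{Asymptotic Normal Completions and the Bhatia--Choi Problem}
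\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A60, 15A83, 47B15, 15B34, 30H20}

\keywords{Normal matrix, off-diagonal block, matrix completion,
operator norm, complex Hadamard matrix, Fock space, Bhatia--Choi problem}

\begin{document}

\begin{abstract}
Let \(\alpha_n\) be the supremum of \(\norm{B}/\norm{C}\) over all normal
matrices
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}
\]
with \(n\times n\) blocks and \(C\neq0\). Bhatia and Choi observed in 2006
that \(\alpha_n\leq\sqrt n\), and asked whether \(\alpha_n\) is bounded.

We show that it is not, and we determine its order of growth:
\[
0.783<\liminf_{n\to\infty}\frac{\alpha_n}{\sqrt n}
\leq\sup_{n\geq5}\frac{\alpha_n}{\sqrt n}<1 .
\]
We also prove that \(\alpha_n=\sqrt n\) if and only if \(n\leq4\). In
particular \(\alpha_4=2\), although no normal matrix attains this value.
The equality case is decided by a lifting theorem, in which the diagonal
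blocks have size \(t\) and the corners are prescribed up to an error
\(O(t^{-1})\). Together with its converse, this theorem describes all
limits of pairs of corners of normal matrices in terms of exactly
completable pieces. The lower bound comes from polynomials sampled on a
hexagonal lattice, and it also gives the optimal order \(n^{|1/2-1/p|}\)
for every Schatten \(p\)-norm.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{eq:N}
N=\begin{pmatrix}A&B\\C&D\end{pmatrix},
\qquad A,B,C,D\in M_n(\C),
\end{equation}
be normal. If \(N\) is Hermitian or unitary, then its corners \(B\) and
\(C\) have the same singular values. How much of this symmetry survives for
a general normal matrix has been studied, for norms and for ranks, in
\cite{BC,LMMR,MRZ}.

We write \(\norm{\cdot}\) for the operator norm, \(\norm{\cdot}_p\) for the
Schatten \(p\)-norm, and \([X,Y]=XY-YX\). Inner products are
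conjugate-linear in the first entry, and \(J\) is the matrix with all
entries equal to \(1\).

Normality always gives \(\norm{B}_2=\norm{C}_2\), and therefore
\begin{equation}\label{eq:trivial}
\norm{B}\leq\sqrt n\,\norm{C}.
\end{equation}
Bhatia and Choi \cite[Theorem 1]{BC} proved that a normal matrix with
\(C\neq0\) can give equality in \eqref{eq:trivial} exactly when
\(n\leq3\). They then introduced the best constant
\[
\alpha_n=\sup\left\{\frac{\norm{B}}{\norm{C}}:
\begin{pmatrix}A&B\\C&D\end{pmatrix}\text{ is normal},\ C\neq0\right\}
\]
and posed the following problem \cite[Problem 1]{BC}:

\medskip

\noindent
\emph{Evaluate \(\alpha_n\) for \(n\geq4\). In particular, is the sequence
\((\alpha_n)\) bounded?}

\medskip

Marcoux, Radjavi and Zhang \cite{MRZ} solved the corresponding problem for
ranks, and recorded that the boundedness question was still open
\cite[Section 1.4]{MRZ}. We know of no published lower bound better than
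\(\alpha_n\geq\alpha_3=\sqrt3\).

We answer the question by showing that \eqref{eq:trivial} has the correct
order of magnitude:
\begin{equation}\label{eq:intro-lower}
\liminf_{n\to\infty}\frac{\alpha_n}{\sqrt n}
\geq\sqrt{\frac{46}{75}}=0.7831\ldots .
\end{equation}
We also find all dimensions in which its constant is optimal:
\begin{equation}\label{eq:intro-equality}
\alpha_n=\sqrt n\quad\Longleftrightarrow\quad n\leq4 .
\end{equation}
In the remaining dimensions the constant can be reduced by a fixed factor:
\begin{equation}\label{eq:intro-gap}
\sup_{n\geq5}\frac{\alpha_n}{\sqrt n}<1 .
\end{equation}
Thus there are absolute constants \(0<c<\theta<1\) with
\(c\sqrt n\leq\alpha_n\leq\theta\sqrt n\) for all \(n\geq5\). We do not
obtain the exact value of \(\alpha_n\) for any \(n\geq5\).

Statement \eqref{eq:intro-equality} calls for a comment. In \cite{BC} the
inequality \(\alpha_n<\sqrt n\), \(n\geq4\), is stated as a consequence of
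the fact that equality in \eqref{eq:trivial} is impossible. However, a bound
on the corners puts no bound on \(A\) and \(D\), so the supremum need not be
attained. The strict inequality turns out to be false for \(n=4\). To prove
it for \(n\geq5\), one has to understand normal matrices whose diagonal
blocks tend to infinity.

For this we use an idea from Sababheh's proof \cite{Sababheh} of a
conjecture of Bourin and Lee \cite{BL} on positive block matrices. There,
the off-diagonal block is kept fixed and a large block diagonal matrix
\(tK\) is added. Up to an error \(O(t^{-1})\), positivity and norm are then
governed by the compressions to the eigenspaces of \(K\), so that a
two-dimensional configuration lifts to an asymptotically extremal family.
We show that normality behaves in the same way. Let \(K\) be block diagonal
and normal, with eigenvalues \(z_k\) and spectral projections
\(P_k\oplus Q_k\). As \(t\to\infty\), the completion problem for \((B,C)\)
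breaks into one smaller problem for each eigenspace, together with the
linear relations
\begin{equation}\label{eq:intro-phase}
P_kC^*Q_l=\frac{\overline{z_k-z_l}}{z_k-z_l}\,P_kBQ_l,\qquad k\neq l .
\end{equation}
Conversely, every limit of pairs of corners arises by iterating this
construction. Four two-dimensional eigenspaces give \(\alpha_4=2\). For
\(n\geq5\), the equality \(\alpha_n=\sqrt n\) would produce a complex
Hadamard matrix made of the phases in \eqref{eq:intro-phase}, and we prove
that there is none.

The closest earlier construction is in the proof of
\cite[Theorem 2.3]{MRZ}. It uses widely spaced eigenvalues on two parallel
lines, and the matrices \(J\) and \(2I-J\) occur there in the limit. Only
their ranks are considered in that paper, but for \(n=4\) they form, up to
sign, our extremal pair.

The asymptotic statements require two further tools. The examples for
\eqref{eq:intro-lower} are multiplication operators on a finite part of a
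hexagonal lattice, cut along a space of polynomials. For
\eqref{eq:intro-gap} we combine \eqref{eq:intro-equality} with Fuglede's
inequality in the Schatten classes.

Section 2 contains the block identities and the notion of a splitting. The
lifting theorem and its converse are proved in Section 3 and applied in
Section 4 to obtain \eqref{eq:intro-equality}. Sections 5 and 6 are devoted
to \eqref{eq:intro-lower} and \eqref{eq:intro-gap}, respectively.

\section{Block identities and splittings}

It is convenient to allow rectangular corners. Let \(\cH_1,\cH_2\) be
finite-dimensional Hilbert spaces, one of which may be zero, and let \(P\)
be the projection of \(\cH_1\oplus\cH_2\) onto \(\cH_1\). A pair of
operators \(B:\cH_2\to\cH_1\), \(C:\cH_1\to\cH_2\) is \emph{completable} if
the matrix in \eqref{eq:N} is normal for some \(A,D\). It is
\emph{asymptotically completable} if it is a limit of completable pairs.

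\begin{lemma}\label{lem:identities}
If \(N\) is normal, then
\begin{gather}
[A^*,A]=BB^*-C^*C,\qquad [D^*,D]=CC^*-B^*B,\label{eq:diag}\\
AC^*-C^*D=A^*B-BD^*.\label{eq:offdiag}
\end{gather}
Every asymptotically completable pair satisfies \(\norm{B}_2=\norm{C}_2\).
\end{lemma}

\begin{proof}
Compare the blocks of \(N^*N\) and \(NN^*\). For the last assertion, take
the trace in \eqref{eq:diag} and pass to the limit.
\end{proof}

For \(z\neq0\), put
\[
\omega(z)=\overline z/z .
\]
Let \(\Omega_m\) be the closure of the set of families
\(\bigl(\omega(z_k-z_l)\bigr)_{k\neq l}\), where \(z_1,\ldots,z_m\) are
distinct complex numbers. A \emph{splitting} of \((B,C)\) consists of a
family \((\omega_{kl})\in\Omega_m\), where \(m\geq1\), and orthogonal
projections with
\[
P_1+\cdots+P_m=I_{\cH_1},\qquad Q_1+\cdots+Q_m=I_{\cH_2},\qquad
\Pi_k:=P_k\oplus Q_k\neq0,
\]
such that
\begin{equation}\label{eq:splitting}
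P_kC^*Q_l=\omega_{kl}\,P_kBQ_l\qquad(k\neq l).
\end{equation}
Its \emph{pieces} are the pairs \((P_kBQ_k,Q_kCP_k)\), regarded as operators
between \(\Ran Q_k\) and \(\Ran P_k\). We call the splitting \emph{regular}
if \(\omega_{kl}=\omega(z_k-z_l)\) for some distinct \(z_1,\ldots,z_m\).

A pair that gives equality in \eqref{eq:trivial} can split in very few ways.

\begin{lemma}\label{lem:sizes}
Let \(n\geq5\), let \(C\in M_n(\C)\) be unitary, and let
\(B=\sqrt n\,uv^*\) with unit vectors \(u,v\). Consider a splitting of
\((B,C)\) such that \(\norm{P_kBQ_k}_2=\norm{Q_kCP_k}_2\) for all \(k\), and
put \(p_k=\rank P_k\), \(q_k=\rank Q_k\). Then, for all \(k,l\),
\begin{equation}\label{eq:weights}
\norm{P_ku}^2=\frac{p_k}{n},\qquad \norm{Q_lv}^2=\frac{q_l}{n},\qquad
\norm{P_kC^*Q_l}_2^2=\frac{p_kq_l}{n},
\end{equation}
and
\begin{equation}\label{eq:ranges}
\Ran P_kC^*(I-Q_k)\subset\C P_ku,\qquad
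\Ran Q_kC(I-P_k)\subset\C Q_kv .
\end{equation}
Moreover, for each \(k\), either \(p_k,q_k\leq1\) or \(p_k,q_k\geq n-1\).
\end{lemma}

\begin{proof}
By \eqref{eq:splitting} and the hypothesis on the pieces,
\[
\norm{P_kC^*Q_l}_2^2=\norm{P_kBQ_l}_2^2=n\norm{P_ku}^2\norm{Q_lv}^2
\]
for all \(k,l\). Summing over \(l\), and then over \(k\), we obtain
\eqref{eq:weights}. The inclusions \eqref{eq:ranges} follow directly from
\eqref{eq:splitting}.

The two operators in \eqref{eq:ranges} are contractions of rank at most one,
so their Frobenius norms are at most \(1\). With \(p=p_k\) and \(q=q_k\),
this says that
\[
p(n-q)\leq n,\qquad q(n-p)\leq n .
\]
Suppose that \(p\geq2\). The first inequality gives \(q\geq n/2\), so
\(q\geq3\). The second then gives \(p\geq2n/3\). Returning to the first, we
find \(n-q\leq3/2\), so \(q\geq n-1\). Finally \(n-p\leq n/(n-1)<2\). The
case \(q\geq2\) is symmetric.
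\end{proof}

\begin{lemma}\label{lem:mobius}
Let \(\varphi\) be a M\"obius map. There is a unimodular function \(\chi\),
defined away from the pole of \(\varphi\), such that
\[
\omega\bigl(\varphi(a)-\varphi(d)\bigr)=\chi(a)\chi(d)\,\omega(a-d)
\qquad(a\neq d).
\]
\end{lemma}

\begin{proof}
If \(\varphi(z)=(c_1z+c_2)/(c_3z+c_4)\) with \(c_1c_4-c_2c_3=1\), then
\[
\varphi(a)-\varphi(d)=\frac{a-d}{(c_3a+c_4)(c_3d+c_4)} .
\]
Take \(\chi(z)=1/\omega(c_3z+c_4)\).
\end{proof}

\section{The lifting theorem and its converse}

The next theorem is the counterpart for normal matrices of the lifting
theorem in \cite[Section 3]{Sababheh}. The scalar shift that restores
positivity there is replaced by a small rotation, of the kind familiar from
degenerate perturbation theory \cite{SW}.

\begin{theorem}[Lifting of normal completions]\label{thm:lifting}
Suppose that \((B,C)\) has a regular splitting, with points
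\(z_1,\ldots,z_m\), and that the \(k\)th piece has a normal completion
\(L_k\) on \(\Ran\Pi_k\) for each \(k\). Put
\[
K=\sum_kz_k\Pi_k,\qquad L=\bigoplus_kL_k,\qquad
F_{kl}=\Pi_k\begin{pmatrix}0&B\\C&0\end{pmatrix}\Pi_l,
\]
\[
F=\sum_{k\neq l}F_{kl},\qquad Y=\sum_{k\neq l}\frac{F_{kl}}{z_l-z_k}.
\]
Then, for every \(t>0\), the matrix
\[
N_t=e^{Y/t}(tK+L)e^{-Y/t}
\]
is normal, and its corners \(B_t,C_t\) satisfy
\begin{equation}\label{eq:error}
\max\bigl\{\norm{B_t-B},\norm{C_t-C}\bigr\}
\leq\frac{\norm{Y}\bigl(\norm{F}+2\norm{L}\bigr)}{t}.
\end{equation}
\end{theorem}

\begin{proof}
Since \(\omega_{lk}=\omega_{kl}\) has modulus one, \eqref{eq:splitting} with
\(k\) and \(l\) interchanged gives \(Q_kB^*P_l=\omega_{kl}Q_kCP_l\). Hence
\(F_{lk}^*=\omega_{kl}F_{kl}\) for \(k\neq l\), and
\[
\left(\frac{F_{lk}}{z_k-z_l}\right)^*=\frac{F_{kl}}{z_k-z_l}.
\]
Thus \(Y^*=-Y\). It follows that \(N_t\) is unitarily similar to the normal
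matrix \(\bigoplus_k(tz_kI+L_k)\).

By construction, \([Y,K]=F\). Taylor's formula with integral remainder,
applied to the unitary conjugation by \(e^{sY}\), gives
\[
\norm{e^{Y/t}Ke^{-Y/t}-K-\frac Ft}\leq\frac{\norm{[Y,F]}}{2t^2},
\qquad
\norm{e^{Y/t}Le^{-Y/t}-L}\leq\frac{\norm{[Y,L]}}{t}.
\]
Therefore \(\norm{N_t-(tK+L+F)}\) is at most the right-hand side of
\eqref{eq:error}. The corners of \(K\) vanish, and those of \(L+F\) are
\(B\) and \(C\).
\end{proof}

Conversely, an unbounded sequence of completions produces a splitting.

\begin{lemma}\label{lem:descent}
If \((B,C)\) is asymptotically completable but not completable, then it has
a regular splitting with \(m\geq2\) whose pieces are asymptotically
completable.
\end{lemma}

\begin{proof}
Choose normal matrices \(N_j\) whose corners tend to \(B\) and \(C\). After
subtracting scalars, we may assume that they have trace zero. A bounded
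subsequence would yield a completion of \((B,C)\), so
\(t_j=\norm{N_j}\to\infty\). Passing to a subsequence, we have
\[
N_j/t_j\longrightarrow K=A_0\oplus D_0 .
\]
The matrix \(K\) is normal, with norm one and trace zero. It therefore has
\(m\geq2\) distinct eigenvalues \(z_k\), with spectral projections
\(\Pi_k=P_k\oplus Q_k\). Divide \eqref{eq:offdiag} for \(N_j\) by \(t_j\)
and let \(j\to\infty\). This gives
\[
A_0C^*-C^*D_0=A_0^*B-BD_0^* .
\]
Multiplying by \(P_k\) on the left and by \(Q_l\) on the right, we obtain
\eqref{eq:splitting} with \(\omega_{kl}=\omega(z_k-z_l)\).

Fix \(k\), and regard \(P_k,Q_k\) as projections on \(\cH_1\oplus\cH_2\).
Note that
\[
[N_j,P]\longrightarrow\begin{pmatrix}0&-B\\C&0\end{pmatrix}.
\]
For large \(j\), let \(R_j\) be the Riesz projection of \(N_j/t_j\) for a
fixed small circle about \(z_k\). It is an orthogonal projection commuting
with \(N_j\), and \(R_j\to\Pi_k\). The resolvents are uniformly bounded on
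the circle and \([N_j/t_j,P]=O(t_j^{-1})\), so \([R_j,P]=O(t_j^{-1})\).
Consequently \(T_j=R_jPR_j\) satisfies
\[
T_j-T_j^2=R_jP(I-R_j)PR_j=O(t_j^{-2}).
\]
Let \(P_j'\leq R_j\) be the spectral projection of \(T_j\) for
\((\frac12,1]\). Then \(P_j'-T_j=O(t_j^{-2})\), so \(P_j'\to P_k\) and
\begin{equation}\label{eq:piece-limit}
[N_jR_j,P_j']=R_j[N_j,P]R_j+O(t_j^{-1})
\longrightarrow\begin{pmatrix}0&-P_kBQ_k\\Q_kCP_k&0\end{pmatrix}.
\end{equation}

The operator
\[
P_kP_j'+Q_k(R_j-P_j')+(I-\Pi_k)(I-R_j)
\]
tends to \(I\), and it intertwines \(P_j'\) with \(P_k\) and \(R_j\) with
\(\Pi_k\). The same is then true of its unitary polar factor \(U_j\). Hence
\(U_jN_jR_jU_j^*\) is a normal operator on \(\Ran\Pi_k\). By
\eqref{eq:piece-limit}, its corners converge to the \(k\)th piece.
\end{proof}

\begin{theorem}[Limits of corners]\label{thm:closure}
A pair \((B,C)\) is asymptotically completable if and only if it has a
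splitting all of whose pieces are completable.
\end{theorem}

\begin{proof}
Suppose that such a splitting exists. Approximate \((\omega_{kl})\) by a
family coming from distinct points, and redefine the blocks \(P_kC^*Q_l\),
\(k\neq l\), by \eqref{eq:splitting} with the new phases. This changes \(C\)
arbitrarily little and leaves the pieces unchanged. By Theorem
\ref{thm:lifting}, the new pair is asymptotically completable. Hence so is
\((B,C)\).

For the converse we use induction on \(\dim\cH_1+\dim\cH_2\). If \((B,C)\)
is completable, take \(m=1\). Otherwise take the splitting of Lemma
\ref{lem:descent}, with points \(z_k\), and split each piece by the
induction hypothesis. The resulting projections are indexed by pairs
\((k,i)\), and they satisfy \eqref{eq:splitting}. The phase between
\((k,i)\) and \((l,i')\) is \(\omega(z_k-z_l)\) when \(k\neq l\), and is
inherited from the \(k\)th piece when \(k=l\). This family of phases is
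admissible. Indeed, if the points \(w_{k,i}\) approximate the phases of the
\(k\)th piece, then the points \(z_k+\varepsilon w_{k,i}\), with
\(\varepsilon>0\) small, approximate the whole family.
\end{proof}

For \(n=2\), the condition \(\norm{B}_2=\norm{C}_2\) does not guarantee a
normal completion \cite[Example 1]{BC}. In the limit it does.

\begin{corollary}\label{cor:two}
A pair \(B,C\in M_2(\C)\) is asymptotically completable if and only if
\(\norm{B}_2=\norm{C}_2\).
\end{corollary}

\begin{proof}
Only sufficiency needs proof. The Hermitian matrices \(BB^*-C^*C\) and
\(B^*B-CC^*\) have trace zero. Let \(g_1,g_2\) be an orthonormal eigenbasis
of the first. It has zero diagonal in each of the bases
\[
x_1=\frac{g_1+e^{is}g_2}{\sqrt2},\qquad x_2=\frac{g_1-e^{is}g_2}{\sqrt2},
\qquad 0\leq s\leq\pi .
\]
Choose in the same way a fixed orthonormal basis \(y_1,y_2\) in which the
second has zero diagonal. The \(2\times2\) array
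\(|x_i^*By_j|^2-|x_i^*C^*y_j|^2\) has zero row and column sums, and its rows
are interchanged as \(s\) passes from \(0\) to \(\pi\). It therefore
vanishes for some \(s\). Then \(x_i^*C^*y_j=\eta_{ij}\,x_i^*By_j\) with
\(|\eta_{ij}|=1\).

After a small change of \(C\), the four numbers \(\eta_{ij}\) are distinct.
Choose \(a_1\neq a_2\) with \(\omega(a_1-a_2)\) different from all of them.
Intersecting two lines, we find \(d_j\) with \(\omega(a_i-d_j)=\eta_{ij}\)
for \(i=1,2\). The four distinct points \(a_1,a_2,d_1,d_2\) give a regular
splitting into one-dimensional spaces, and Theorem \ref{thm:lifting}
applies.
\end{proof}

\section{The equality case}

We first lift \(n\) two-dimensional completions.

\begin{proposition}\label{prop:small}
If \(n\leq4\), then \(\alpha_n=\sqrt n\).
\end{proposition}

\begin{proof}
Since \(n\leq4\), there is a unimodular \(\zeta\) with \(\re\zeta=1-n/2\).
Put
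\[
B=J,\qquad C=J+(\zeta-1)I .
\]
Then \(\norm{B}=n\), and
\[
C^*C=(n-2+2\re\zeta)J+|\zeta-1|^2I=nI .
\]
Let \(P_k=Q_k\) be the \(k\)th coordinate projection, and let \(z_k=k\).
All the phases \(\omega(z_k-z_l)\) equal \(1\), so this is a regular
splitting. Each piece has the unitary completion
\(\left(\begin{smallmatrix}0&1\\ \zeta&0\end{smallmatrix}\right)\). By
Theorem \ref{thm:lifting}, \(\alpha_n\geq\norm{B}/\norm{C}=\sqrt n\).
\end{proof}

For \(n\geq5\), Lemma \ref{lem:sizes} leaves two cases. The first is handled
by extending the dimension count in the proof of \cite[Theorem 1]{BC}.

\begin{lemma}\label{lem:large}
In the setting of Lemma \ref{lem:sizes}, a piece with \(p_k,q_k\geq n-1\) is
not completable.
\end{lemma}

\begin{proof}
We may take \(k=1\) and, identifying the two spaces by means of \(C\), assume
that \(C=I\). Put \(x=P_1u\) and \(y=Q_1v\). The piece is
\((B_1,Q_1P_1)\), where \(B_1=\sqrt n\,xy^*\). Suppose that it has a
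completion, with diagonal blocks \(A=P_1AP_1\) and \(D=Q_1DQ_1\). By Lemma
\ref{lem:identities},
\begin{gather}
[A^*,A]=B_1B_1^*-P_1Q_1P_1,\qquad [D^*,D]=Q_1P_1Q_1-B_1^*B_1,
\label{eq:large1}\\
AQ_1-P_1D=\sqrt n\bigl((A^*x)y^*-x(Dy)^*\bigr).\label{eq:large2}
\end{gather}
Let \(V=\Span\{x,y,A^*x,Dy\}\). We claim that
\[
V'=V+\ker P_1+\ker Q_1+A\ker Q_1+D^*\ker P_1
\]
has dimension at most \(4\). This is clear if \(P_1=Q_1=I\).

If \(P_1=I\neq Q_1\), then \(\ker Q_1=\C x\) by \eqref{eq:ranges}. Apply the
adjoint of \eqref{eq:large2} to \(x\). Since \(D^*x=0\), we get
\(Q_1A^*x\in\Span\{y,Dy\}\). Hence \(V'=\Span\{x,y,Dy,Ax\}\). If
\(Q_1=I\neq P_1\), then \(\ker P_1=\C y\), and applying \eqref{eq:large2} to
\(y\) gives in the same way \(V'=\Span\{x,y,A^*x,D^*y\}\).

Finally, let \(\ker P_1=\C e\) and \(\ker Q_1=\C f\), with unit vectors
\(e,f\). By \eqref{eq:weights}, \(\norm{P_1f}^2=(n-1)/n\), so
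\(0<|e^*f|<1\). By \eqref{eq:ranges}, the vectors \(x\) and \(y\) are
nonzero multiples of
\[
P_1f=f-(e^*f)e\qquad\text{and}\qquad Q_1e=e-(f^*e)f .
\]
Thus \(e,f\in\Span\{x,y\}\). Also, \(P_1y\) is a nonzero multiple of
\(P_1f\), and \(Q_1x\) is a nonzero multiple of \(Q_1e\). Hence \(Af\) is a
multiple of \(Ay\), and \(D^*e\) is a multiple of \(D^*x\). Now
\eqref{eq:large2} and its adjoint give
\[
Ay\in P_1Dy+V=V,\qquad D^*x\in Q_1A^*x+V=V .
\]
So \(V'=V\), and the claim is proved.

Since \(n\geq5\), there is a unit vector \(w\perp V'\). It satisfies
\[
P_1w=Q_1w=w,\quad P_1Dw=Dw,\quad Q_1A^*w=A^*w,\quad B_1w=B_1^*w=0 .
\]
By \eqref{eq:large2} and its adjoint, \(Aw=Dw\) and \(A^*w=D^*w\). Therefore
\[
\ip{w}{[A^*,A]w}=\ip{w}{[D^*,D]w}.
\]
By \eqref{eq:large1}, the left side is \(-1\) and the right side is \(1\).
\end{proof}

The second case leads to a \emph{complex Hadamard matrix}, that is, a matrix
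\(H=(h_{ij})\in M_n(\C)\) with \(|h_{ij}|=1\) and \(H^*H=nI\).

\begin{proposition}\label{prop:hadamard}
For \(n\geq5\), no complex Hadamard matrix is a limit of matrices
\(\bigl(\omega(a_i-d_j)\bigr)_{i,j=1}^n\), where
\(a_1,\ldots,a_n,d_1,\ldots,d_n\) are distinct complex numbers.
\end{proposition}

\begin{proof}
Suppose that there is such a limit.

\emph{Step 1: normalization.}
Apply to each configuration the M\"obius map that sends \(a_1,a_2,a_3\) to
\(1,2,3\). Along a subsequence, all \(2n\) points converge on the Riemann
sphere, and one further fixed M\"obius map makes the limits finite. By Lemma
\ref{lem:mobius}, the combined map multiplies rows and columns by unimodular
scalars, which we may assume to converge. We obtain a complex Hadamard
matrix \(H\) and points \(a_i,d_j\in\C\), with \(a_1,a_2,a_3\) distinct,
such that
\begin{equation}\label{eq:H}
(a_i-d_j)h_{ij}=\overline{a_i-d_j}\qquad(1\leq i,j\leq n).
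\end{equation}
Grouping the coordinates according to the values of \(a_i\) and \(d_j\)
gives a splitting of \((J/\sqrt n,H^*/\sqrt n)\) to which Lemma
\ref{lem:sizes} applies. Every \(p_k\) is at most \(n-2\), so all \(p_k\)
and \(q_k\) are at most \(1\). Thus the \(a_i\) are distinct and the \(d_j\)
are distinct. Coincidences \(a_i=d_j\) may occur.

\emph{Step 2: a three-dimensional subspace.}
Let \(E=H/\sqrt n\) and \(u=n^{-1/2}(1,\ldots,1)^T\), and put
\[
A=\diag(a_i),\quad D=E\diag(d_j)E^*,\quad
u_r=(A^*)^ru,\quad v_r=D^rEu .
\]
By Vandermonde's determinant, \(u_0,u_1,u_2\) are linearly independent, and
so are \(v_0,v_1,v_2\). Equation \eqref{eq:H} reads
\(AH-H\diag(d_j)=A^*J-J\diag(\overline{d_j})\). Multiplying it on the right
by \(E^*/\sqrt n\), we get
\[
X:=A-D=\sqrt n\,(u_1v_0^*-u_0v_1^*),
\]
and hence
\[
Z:=A^*X-XD^*=\sqrt n\,(u_2v_0^*-2u_1v_1^*+u_0v_2^*).
\]
Expanding in terms of the normal matrices \(A\) and \(D\) gives
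\begin{equation}\label{eq:XZ}
Z+Z^*-X^*X-XX^*=[A^*,A]-[D^*,D]=0 .
\end{equation}
Let \(\mathcal U=\Span\{u_0,u_1,u_2\}\) and \(w\perp\mathcal U\). Then
\(X^*w=Z^*w=0\). The quadratic form of \eqref{eq:XZ} at \(w\) shows that
\(Xw=0\), and \eqref{eq:XZ} then gives \(Zw=0\). This means that
\(w\perp v_0,v_1,v_2\). Consequently
\begin{equation}\label{eq:U}
v_0,v_1,v_2\in\mathcal U .
\end{equation}

\emph{Step 3: the points \(a_i\) lie on a circle or a line.}
For \(r=0,1\), both \(v_r\) and \(Av_r=v_{r+1}+Xv_r\) belong to
\(\mathcal U\). Write \(v_r=f_r(A^*)u\) and \(Av_r=g_r(A^*)u\), with
polynomials of degree at most \(2\). Then
\begin{equation}\label{eq:fg}
a_if_r(\overline{a_i})=g_r(\overline{a_i})\qquad(r=0,1;\ 1\leq i\leq n).
\end{equation}
The polynomial \(f_0g_1-f_1g_0\) has degree at most \(4\) and at least five
zeros, so it vanishes identically. Write \(g_0/f_0=g_1/f_1=g/f\) in lowest
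terms. Then \(f_r=s_rf\) and \(g_r=s_rg\), where the polynomials \(s_0,s_1\)
are linearly independent because \(v_0,v_1\) are. One of them is
nonconstant, so \(f\) and \(g\) have degree at most \(1\).

If \(f_0(\overline{a_i})=f_1(\overline{a_i})=0\), then the coordinate vector
\(e_i\) is orthogonal to \(v_0\) and \(v_1\). Hence \(Xe_i=0\), and \(e_i\)
is an eigenvector of \(D\). This is impossible, since the eigenvectors of
\(D\) are multiples of the columns of \(E\), which have no zero entry. Thus
\eqref{eq:fg} gives \(a_i=(g/f)(\overline{a_i})\) for every \(i\). In
particular \(g/f\) is nonconstant, so it is a M\"obius map. The map
\(z\mapsto(g/f)(\overline z)\) fixes \(a_1,a_2,a_3\), and therefore it is
the reflection in the circle or line through these points. All the \(a_i\)
lie on that circle or line.

\emph{Step 4: conclusion.}
Apply a M\"obius map that makes all the \(a_i\) real and whose pole avoids
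the \(a_i\) and \(d_j\). By Lemma \ref{lem:mobius}, relation \eqref{eq:H}
persists with a new complex Hadamard matrix, so Step 2 still applies. Now
\(A=A^*\), and by \eqref{eq:U} the range of \(D-D^*=X^*-X\) lies in
\(\mathcal U\). Hence at least \(n-3\geq2\) of the \(d_j\) are real. If
\(d_j\) is real, then \eqref{eq:H} shows that the \(j\)th column of \(H\)
has at most one entry different from \(1\). The inner product of two such
columns has real part at least \(n-4>0\), which contradicts \(H^*H=nI\).
\end{proof}

\begin{theorem}[Optimality of the constant \(\sqrt n\)]\label{thm:equality}
We have \(\alpha_n=\sqrt n\) if and only if \(n\leq4\).
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:small}, suppose that \(n\geq5\) and
\(\alpha_n=\sqrt n\). Normalizing a maximizing sequence of pairs and passing
to a subsequence, we obtain an asymptotically completable pair with
\(\norm{C}=1\) and \(\norm{B}=\sqrt n\). Since
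\[
\sqrt n=\norm{B}\leq\norm{B}_2=\norm{C}_2\leq\sqrt n,
\]
the matrix \(C\) is unitary and \(B=\sqrt n\,uv^*\) with unit vectors
\(u,v\). Theorem \ref{thm:closure} provides a splitting with completable
pieces. By Lemmas \ref{lem:sizes} and \ref{lem:large}, all its projections
\(P_k,Q_k\) have rank at most one.

By \eqref{eq:weights}, the nonzero vectors \(\sqrt n\,P_ku\) form an
orthonormal basis, and so do the nonzero vectors \(\sqrt n\,Q_lv\). In these
bases \(B=J/\sqrt n\), and \(H=\sqrt n\,C^*\) is a complex Hadamard matrix.
Index its rows and columns by the corresponding \(k\) and \(l\), so that
\(h_{kl}=\omega_{kl}\) for \(k\neq l\). Choose distinct points \(z_k\) whose
phases approximate \((\omega_{kl})\), and put
\[
a_k=z_k+\varepsilon\zeta_k,\qquad d_l=z_l,
\]
where \(|\zeta_k|=1\), and \(\omega(\zeta_k)=h_{kk}\) whenever that entry
exists. For small \(\varepsilon>0\), these \(2n\) points are distinct and
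\(\bigl(\omega(a_k-d_l)\bigr)\) approximates \(H\). This contradicts
Proposition \ref{prop:hadamard}.
\end{proof}

\section{The order of growth and the boundedness question}

For a polynomial \(f(z)=\sum_kc_kz^k\), consider the Fock norm
\[
\norm{f}_{\mathcal F}^2=\frac1\pi\int_{\C}|f(z)|^2e^{-|z|^2}\,dx\,dy
=\sum_kk!\,|c_k|^2 .
\]
In the Gaussian \(L^2\) space, multiplication by \(z\) moves a unit
polynomial of degree less than \(k\) to a distance of up to \(\sqrt k\) from
the space of such polynomials. Multiplication by \(\overline z\) moves it to
distance \(1\). This is the asymmetry we need, but the orthogonal complement
has infinite dimension. We therefore replace the plane by the hexagonal
lattice
\[
\Lambda=\bigl(\pi/\sqrt3\bigr)^{1/2}\bigl(\mathbb Z+e^{i\pi/3}\mathbb Z\bigr),
\]
whose fundamental cell has area \(\pi/2\). Put
\[
S(f)=\frac12\sum_{\lambda\in\Lambda}|f(\lambda)|^2e^{-|\lambda|^2},
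\qquad
T(f)=\frac12\sum_{\lambda\in\Lambda}
\bigl|\overline\lambda f(\lambda)-f'(\lambda)\bigr|^2e^{-|\lambda|^2}.
\]
The restriction of Fock space to a lattice also appears in the
Kapit--Mueller model \cite{KM}. The expansion in the next proof is known in
Gabor analysis as Janssen's representation \cite{Janssen}.

\begin{lemma}\label{lem:sampling}
Every polynomial \(f\) satisfies
\[
0.92\norm{f}_{\mathcal F}^2\leq S(f)\leq1.16\norm{f}_{\mathcal F}^2,
\qquad
T(f)\leq\frac{75}{46}\,S(f).
\]
\end{lemma}

\begin{proof}
The Weyl operators
\[
(W_\mu f)(z)=e^{\overline\mu z-|\mu|^2/2}f(z-\mu)
\]
are unitary on the Fock space, and
\(W_\mu W_\nu=e^{i\im(\overline\mu\nu)}W_{\mu+\nu}\). Let
\(G(z)=|f(z)|^2e^{-|z|^2}\). The adjoint of multiplication by
\(e^{-\overline\mu z}\) is the translation \(g\mapsto g(\cdot-\mu)\), so
\[
\frac1\pi\int_{\C}G(z)e^{\overline\mu z-\mu\overline z}\,dx\,dy
=\ip{e^{-\overline\mu z}f}{e^{\overline\mu z}f}_{\mathcal F}
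=e^{-|\mu|^2/2}\ip{f}{W_\mu f}_{\mathcal F}.
\]
Direct differentiation gives
\[
|\overline zf-f'|^2e^{-|z|^2}=G+\partial_z\partial_{\overline z}G .
\]
The character \(e^{\overline\mu z-\mu\overline z}\) is trivial on
\(\Lambda\) exactly when \(\mu\in2\Lambda\). Poisson summation for the
Schwartz functions \(G\) and \(\partial_z\partial_{\overline z}G\) therefore
yields
\begin{align}
S(f)&=\sum_{\mu\in2\Lambda}e^{-|\mu|^2/2}\ip{f}{W_\mu f}_{\mathcal F},
\label{eq:poisson1}\\
T(f)-S(f)&=-\sum_{\mu\in2\Lambda}|\mu|^2e^{-|\mu|^2/2}
\ip{f}{W_\mu f}_{\mathcal F}.\label{eq:poisson2}
\end{align}

For \(\mu,\nu\in2\Lambda\) we have \(\im(\overline\mu\nu)\in2\pi\mathbb Z\),
so \(W_\mu W_\nu=W_{\mu+\nu}\). The nonzero points of \(2\Lambda\) fall into
hexagons \(\{\pm\mu,\pm\nu,\pm(\nu-\mu)\}\), where \(\nu=e^{i\pi/3}\mu\).
The sum of the six Weyl operators of such a hexagon equals
\begin{equation}\label{eq:hexagon}
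(I+W_\mu+W_\nu)^*(I+W_\mu+W_\nu)-3I,
\end{equation}
which lies between \(-3I\) and \(6I\).

Put \(s=4\pi/\sqrt3<7.2552\) and \(q=e^{-s/2}<0.02658\). The values of
\(|\mu|^2/s\) are the integers \(k=a^2+ab+b^2\). For \(1\leq k\leq6\), only
\(k=1,3,4\) occur, each six times. Any \(k\geq7\) occurs at most \(6k\)
times. Hence
\begin{align*}
\sum_{\mu\neq0}e^{-|\mu|^2/2}&\leq6(q+q^3+q^4)+10^{-7}<0.16,\\
\sum_{\mu\neq0}|\mu|^2e^{-|\mu|^2/2}&\leq6s(q+3q^3+4q^4)+10^{-7}<1.16 .
\end{align*}
The bounds for \(S(f)\) now follow from \eqref{eq:poisson1} and
\eqref{eq:hexagon}. In the same way, \eqref{eq:poisson2} gives
\[
T(f)-S(f)\leq0.58\norm{f}_{\mathcal F}^2\leq\frac{58}{92}\,S(f).\qedhere
\]
\end{proof}

\begin{theorem}[Answer to the boundedness question]\label{thm:growth}
Let \(0<c<\sqrt{46/75}\). For every sufficiently large \(n\), there is a
normal matrix \eqref{eq:N} such that
\[
\rank B=1,\qquad\norm{B}\geq c\sqrt n\,\norm{C}.
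\]
In particular, \eqref{eq:intro-lower} holds and \((\alpha_n)\) is unbounded.
\end{theorem}

\begin{proof}
Fix \(\rho>1\), and put
\[
m=\left\lfloor\frac{n}{3\rho-2}\right\rfloor,\qquad
\Lambda_m=\{\lambda\in\Lambda:|\lambda|^2\leq\rho m\}.
\]
Let \(\cH\) be the space of functions on \(\Lambda_m\), with the norm
\[
\norm{g}_m^2=\frac12\sum_{\lambda\in\Lambda_m}|g(\lambda)|^2e^{-|\lambda|^2}.
\]
Its dimension is \(2\rho m+O(\sqrt m)\). If \(\deg f\leq m\), then the
Cauchy--Schwarz inequality gives
\[
|f(z)|^2\leq\norm{f}_{\mathcal F}^2\sum_{k=0}^m\frac{|z|^{2k}}{k!}
\leq\norm{f}_{\mathcal F}^2\,\rho^me^{|z|^2/\rho}.
\]
Therefore
\[
0\leq S(f)-\norm{f}_m^2
\leq\norm{f}_{\mathcal F}^2\,\rho^m
\sum_{\lambda\in\Lambda\setminus\Lambda_m}e^{-(1-1/\rho)|\lambda|^2}
=O\bigl(m\rho^me^{-(\rho-1)m}\bigr)\norm{f}_{\mathcal F}^2 .
\]
Since \(\rho<e^{\rho-1}\), Lemma \ref{lem:sampling} shows that
\begin{equation}\label{eq:truncation}
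\norm{f}_m^2=(1-o(1))\,S(f)\qquad\text{uniformly for }\deg f\leq m .
\end{equation}
In particular, for large \(m\) these polynomials embed in \(\cH\).

For \(k\leq m\), let \(h_k\) be the minimum of \(\norm{f}_m^2\) over monic
polynomials of degree \(k\). The corresponding minimum for the Fock norm is
\(k!\), so \(0.9\,k!\leq h_k\leq1.2\,k!\) when \(m\) is large. With
\(\ell=\lfloor\sqrt m\rfloor\), it follows that
\[
\prod_{k=m-\ell+1}^m\frac{h_k}{h_{k-1}}=\frac{h_m}{h_{m-\ell}}
\geq\frac34(m-\ell)^\ell .
\]
We can therefore choose \(k\) with \(m-\ell<k\leq m\) and
\(h_k/h_{k-1}\geq(1-o(1))m\).

Let \(\cH_1\subset\cH\) be the space of polynomials of degree less than
\(k\), and let \(\cH_2\) be its orthogonal complement. Let \(N\) be
multiplication by \(\overline\lambda\) on \(\cH\), which is normal. If
\(f\in\cH_1\), then \(f'\in\cH_1\), so Lemma \ref{lem:sampling} and
\eqref{eq:truncation} give
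\[
\norm{Cf}_m^2\leq\norm{\overline\lambda f-f'}_m^2\leq T(f)
\leq\left(\frac{75}{46}+o(1)\right)\norm{f}_m^2 .
\]
On the other hand, \(B^*f=(I-P)(\lambda f)\). This vanishes when
\(\deg f<k-1\), and its squared norm is \(h_k\) when \(f\) is monic of
degree \(k-1\). Thus \(B\) has rank one and \(\norm{B}^2=h_k/h_{k-1}\).
Consequently
\[
\frac{\norm{B}^2}{\norm{C}^2}\geq
\left(\frac{46}{75}-o(1)\right)\frac{n}{3\rho-2}.
\]

For large \(n\), we have \(\dim\cH_1=k\leq n\) and
\(\dim\cH_2=(2\rho-1)m+O(\sqrt m)\leq n\). Adding a zero direct summand to
\(N\) makes both dimensions equal to \(n\), without changing the nonzero
singular values of the corners. It remains to choose \(\rho\) close enough
to \(1\).
\end{proof}

The same matrices serve for all Schatten norms. Let \(\alpha_{n,p}\) be the
supremum of \(\norm{B}_p/\norm{C}_p\) over completable pairs in \(M_n(\C)\)
with \(C\neq0\).

\begin{corollary}\label{cor:schatten}
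For all sufficiently large \(n\) and all \(1\leq p\leq\infty\),
\[
(0.61\,n)^{|1/2-1/p|}\leq\alpha_{n,p}\leq n^{|1/2-1/p|}.
\]
\end{corollary}

\begin{proof}
The upper bound follows from \(\norm{B}_2=\norm{C}_2\) and H\"older's
inequality. For the lower bound, take the pair of Theorem \ref{thm:growth}
with \(c^2=0.61\), scaled so that \(\norm{C}=1\). Since \(B\) has rank one,
\(\beta=\norm{B}\) equals both \(\norm{B}_p\) and \(\norm{C}_2\). If
\(p\geq2\), then \(\norm{C}_p\leq\beta^{2/p}\). If \(p\leq2\), then
\(\norm{C}_p\geq\beta^{2/p}\), and we use \(N^*\) in place of \(N\). In both
cases \(\alpha_{n,p}\geq\beta^{|1-2/p|}\).
\end{proof}

\begin{remark}
The order \(\sqrt n\), with an unspecified constant, can also be deduced
from the quantitative form of Lin's theorem due to Kachkovskiy and Safarov
\cite{KS}. That theorem provides an absolute constant \(\kappa\) such that
every matrix \(M\) lies within \(\kappa\norm{[M^*,M]}^{1/2}\) of a normal
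matrix. The weighted backward shift on \(\C^{2n}\) with weights
\(\min\{k,2n-k\}^{1/2}\) has a self-commutator of norm \(1\), and its
corners have norms \(\sqrt n\) and \(0\). Hence
\(\alpha_n\geq\sqrt n/\kappa-1\) for large \(n\). The lattice construction
is elementary, and it gives both a numerical constant and a corner of rank
one.
\end{remark}

\section{A uniform gap}

We need one external result, the Fuglede inequality in the Schatten classes
\cite{AD,Shulman}; see also \cite{PSTZ}. For each \(1<p<\infty\), there is a
constant \(c_p\), independent of the size of the matrices, such that
\begin{equation}\label{eq:fuglede}
\norm{[N^*,X]}_p\leq c_p\norm{[N,X]}_p
\end{equation}
for every normal \(N\) and every \(X\).

On \(M_{2n}(\C)\) we use the normalized norms
\(\nn{X}_p=(2n)^{-1/p}\norm{X}_p\), which increase with \(p\), and we write
\(P^\perp=I-P\). The next proposition says that, in this normalization, the
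corners of a normal matrix cannot be close to a zero matrix and a unitary
matrix. Related exact obstructions appear in \cite[Proposition 3.3]{MRZ}
and, for periodic lattice models, in \cite{VAYB}.

\begin{proposition}\label{prop:gap}
There is an absolute constant \(h>0\) with the following property. If
\(N\in M_{2n}(\C)\) is normal, \(V\in M_n(\C)\) is unitary, and
\(W=\left(\begin{smallmatrix}0&0\\V&0\end{smallmatrix}\right)\), then
\[
\nn{[N,P]-W}_{3/2}>h^2 .
\]
\end{proposition}

\begin{proof}
Let \(0<h<1\), and suppose that \(Z=[N,P]-W\) satisfies
\(\nn{Z}_{3/2}\leq h^2\). We show that \(h\) is bounded below. All implied
constants are absolute. Note that \([N^*,P]=-(W+Z)^*\) and
\[
W=WP=P^\perp W,\qquad W^*W=P,\qquad WW^*=P^\perp .
\]
For \(\xi\in\C\), put \(X_\xi=U_\xi XU_\xi^*\), where
\(U_\xi=\exp(\xi N-\overline\xi N^*)\). These unitaries commute with \(N\)
and \(N^*\), and
\begin{equation}\label{eq:flow}
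\partial_\xi X_\xi=[N,X]_\xi,\qquad
\partial_{\overline\xi}X_\xi=-[N^*,X]_\xi .
\end{equation}

\emph{Step 1: \(P\) and \(W\) move slowly.}
In this step \(|\xi|\leq h\), and errors are measured in
\(\nn{\cdot}_{3/2}\). By \eqref{eq:flow}, \(P_\xi-P=O(h)\). Hence
\(R=P^\perp P_\xi=O(h)\). Since \(W^*=W^*P^\perp\) and
\(W_\xi^*=P_\xi W_\xi^*\), the product rule gives
\[
[N^*,R]=W^*R-RW_\xi^*+O(h^2)=O(h).
\]
By \eqref{eq:fuglede}, also \([N,R]=O(h)\). But
\[
[N,R]=-WP_\xi+P^\perp W_\xi+O(h^2)=W_\xi-W+O(h).
\]
Thus, for \(X\) in the set \(\mathcal X=\{P,P^\perp,W,W^*\}\),
\begin{equation}\label{eq:slow}
\nn{X_\xi-X}_{3/2}=O(h),\qquad\nn{X_\xi-X}_2^2=O(h^{3/2}).
\end{equation}
The second estimate follows from the first because \(\norm{X_\xi-X}\leq2\).

\emph{Step 2: averaged commutators.}
Let \(\Phi X\) be the average of \(X_\xi\) over the disk \(|\xi|\leq h\). By
\eqref{eq:flow} and Green's formula,
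\begin{equation}\label{eq:delta}
\begin{aligned}
\delta X&:=[N,\Phi X]
=\frac1{2\pi h}\int_0^{2\pi}e^{-i\phi}\bigl(X_{he^{i\phi}}-X\bigr)\,d\phi,\\
\overline\delta X&:=[N^*,\Phi X]
=-\frac1{2\pi h}\int_0^{2\pi}e^{i\phi}\bigl(X_{he^{i\phi}}-X\bigr)\,d\phi .
\end{aligned}
\end{equation}
Write \(X\approx Y\) when \(\nn{X-Y}_1=O(h^{1/2})\). We have
\[
(XY)_\xi-XY=(X_\xi-X)Y+X(Y_\xi-Y)+(X_\xi-X)(Y_\xi-Y).
\]
For \(X,Y\in\mathcal X\), the Cauchy--Schwarz inequality and
\eqref{eq:slow} therefore give
\[
\delta(XY)\approx(\delta X)Y+X\,\delta Y,\qquad
\overline\delta(XY)\approx(\overline\delta X)Y+X\,\overline\delta Y .
\]
Moreover, \(\delta P=\Phi(W+Z)\approx W\) and
\(\overline\delta P=-\overline\delta P^\perp\approx-W^*\).

\emph{Step 3: \(\overline\delta W\) is large.}
Put \(G=\overline\delta W=[N^*,[N,\Phi P]]-\overline\delta Z\). The double
commutator is Hermitian because \(N\) is normal, and
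\(\nn{\overline\delta Z}_1\leq2h\) by \eqref{eq:delta}. Hence
\(G\approx G^*\). Applying \(\overline\delta\) to \(W=P^\perp W\), we get
\(G\approx W^*W+P^\perp G\). Thus \(PG\approx P\), and taking adjoints gives
\(GP\approx P\). Applying \(\overline\delta\) to \(W=WP\), we now obtain
\begin{equation}\label{eq:G}
G\approx GP-WW^*\approx P-P^\perp .
\end{equation}

\emph{Step 4: \(\delta W\) is small.}
Put \(F=\delta W\). Since \(\delta(W^*)=-G^*\), applying \(\delta\) to
\(P=W^*W\) and using \eqref{eq:G} gives
\[
W\approx-G^*W+W^*F\approx W+W^*F .
\]
Hence \(P^\perp F=WW^*F\approx0\). Applying \(\delta\) to \(PW=0\) gives
\(PF\approx-W^2=0\). Thus \(\nn{F}_1=O(h^{1/2})\). Also
\(\nn{F}_{3/2}=O(1)\), by \eqref{eq:slow} and \eqref{eq:delta}. H\"older's
inequality yields
\[
\nn{F}_{6/5}\leq\nn{F}_1^{1/2}\,\nn{F}_{3/2}^{1/2}=O(h^{1/4}).
\]
Finally, apply \eqref{eq:fuglede} to \(\Phi W\). Together with \eqref{eq:G},
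it gives
\[
1=\nn{P-P^\perp}_1\leq\nn{G}_{6/5}+O(h^{1/2})
\leq c_{6/5}\nn{F}_{6/5}+O(h^{1/2})=O(h^{1/4}).
\]
This is impossible when \(h\) is smaller than an absolute constant.
\end{proof}

\begin{theorem}[Uniform improvement of the constant]\label{thm:gap}
There is an absolute constant \(\theta<1\) such that every normal matrix
\eqref{eq:N} with \(n\geq5\) satisfies
\[
\norm{B}\leq\theta\sqrt n\,\norm{C}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:equality}, \(\alpha_n<\sqrt n\) for each \(n\geq5\). If
the assertion fails, there is therefore a sequence of normal matrices with
\[
n\to\infty,\qquad\norm{C}=1,\qquad\norm{B}^2\geq(1-\varepsilon)n,\qquad
\varepsilon\to0 .
\]
Then \((1-\varepsilon)n\leq\norm{B}_2^2=\norm{C}_2^2\leq n\). Let \(V\) be a
unitary polar factor of \(C\), and let \(B_1\) be the leading term in a
singular value decomposition of \(B\). Since \((1-s)^2\leq1-s^2\) for
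\(0\leq s\leq1\), we have
\[
\norm{C-V}_2^2\leq\varepsilon n,\qquad\norm{B-B_1}_2^2\leq\varepsilon n .
\]
The matrix \(B_1\) has rank one and norm at most \(\sqrt n\). Hence
\[
\nn{[N,P]-W}_{3/2}\leq\sqrt\varepsilon+\frac{\sqrt n}{(2n)^{2/3}}
\longrightarrow0,
\]
which contradicts Proposition \ref{prop:gap}.
\end{proof}

\section{Concluding remarks}

Up to an absolute factor, the equality \(\norm{B}_2=\norm{C}_2\) accounts
for the best comparison of the two corners in every Schatten norm. It gives
the exact constant for the operator norm only when \(n\leq4\). The three
regimes are distinct: the value \(\sqrt n\) is attained for \(n\leq3\), it is
approached only through unbounded diagonal blocks for \(n=4\), and it is
missed by a fixed proportion for \(n\geq5\).

Theorem \ref{thm:closure} also bears on the second problem of Bhatia and
Choi \cite[Problem 2]{BC}, which asks for a description of the completable
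pairs. These pairs are dense in the set where \(\norm{B}_2=\norm{C}_2\) when
\(n=2\), by Corollary \ref{cor:two}, and they are not dense when \(n\geq5\),
by Theorem \ref{thm:equality}. We have not decided the cases \(n=3,4\).

The exact values of \(\alpha_n\) for \(n\geq5\) remain unknown, and our
proof gives no numerical value for \(\theta\). We also do not know whether
\(\alpha_n/\sqrt n\) converges. If it does, its limit lies in the interval
\(\bigl[\sqrt{46/75},\,1\bigr)\).

\begin{thebibliography}{99}

\bibitem{AD}
A. Abdessemed and E. B. Davies,
\emph{Some commutator estimates in the Schatten classes},
J. London Math. Soc. (2) \textbf{39} (1989), 299--308.

\bibitem{BC}
R. Bhatia and M.-D. Choi,
\emph{Corners of normal matrices},
Proc. Indian Acad. Sci. Math. Sci. \textbf{116} (2006), 393--399;
arXiv:0707.2138.

\bibitem{BL}
J.-C. Bourin and E.-Y. Lee,
\emph{Eigenvalue inequalities for positive block matrices with the inradius
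of the numerical range}, arXiv:2111.15180.

\bibitem{Janssen}
A. J. E. M. Janssen,
\emph{Duality and biorthogonality for Weyl--Heisenberg frames},
J. Fourier Anal. Appl. \textbf{1} (1995), 403--436.

\bibitem{KS}
I. Kachkovskiy and Y. Safarov,
\emph{Distance to normal elements in \(C^*\)-algebras of real rank zero},
J. Amer. Math. Soc. \textbf{29} (2016), 61--80; arXiv:1403.2021.

\bibitem{KM}
E. Kapit and E. Mueller,
\emph{Exact parent Hamiltonian for the quantum Hall states in a lattice},
Phys. Rev. Lett. \textbf{105} (2010), 215303.

\bibitem{LMMR}
L. Livshits, G. MacDonald, L. W. Marcoux and H. Radjavi,
\emph{Hilbert space operators with compatible off-diagonal corners},
arXiv:1709.01840.

\bibitem{MRZ}
L. W. Marcoux, H. Radjavi and Y. Zhang,
\emph{Normal operators with highly incompatible off-diagonal corners},
arXiv:1908.07024.

\bibitem{PSTZ}
D. Potapov, F. Sukochev, A. Tomskova and D. Zanin,
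\emph{Fuglede theorem for symmetric spaces of \(\tau\)-measurable
operators}, arXiv:2512.14006.

\bibitem{Sababheh}
M. Sababheh,
\emph{An extremal formula for elliptical width and the Bourin--Lee
conjecture}, arXiv preprint, October 2026.

\bibitem{SW}
J. R. Schrieffer and P. A. Wolff,
\emph{Relation between the Anderson and Kondo Hamiltonians},
Phys. Rev. \textbf{149} (1966), 491--492.

\bibitem{Shulman}
V. Shulman,
\emph{Some remarks on the Fuglede--Weiss theorem},
Bull. London Math. Soc. \textbf{28} (1996), 385--392.

\bibitem{VAYB}
D. Varjas, A. Abouelkomsan, K. Yang and E. J. Bergholtz,
\emph{Topological lattice models with constant Berry curvature},
arXiv:2107.06902.

\end{thebibliography}

\end{document}
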